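\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\VC}{\VV_\square}
\newcommand{\To}{\Rightarrow}
\newcommand{\unf}{\rightsquigarrow}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\std}[1]{\lceil #1\rceil}
\newcommand{\ext}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sort}{sort}

\title{A Uniform Confluence Theorem for Layer Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
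Layer systems reduce confluence of a term rewrite system to confluence on
terms of rank one. Felgenhauer, Middeldorp, Zankl, and van Oostrom justified
this reduction for weakly layered systems under three incomparable
hypotheses. We prove a single theorem that strictly contains all three. Its
only extra hypothesis is that no rewrite sequence has infinitely many
\emph{mismatches}: equality tests that succeed on a term but fail on the
corresponding reduct of an earlier top layer. As an application we determine
exactly which profiles of duplicated, lifted, and compared sorts guarantee
order-sorted persistence of confluence. We also show that neither a test on
terms of bounded rank nor any decidable condition characterizes confluence
of weakly layered systems that are confluent on rank one.
\end{abstract}

\section{Introduction}

By Toyama's theorem~\cite{T87}, a disjoint union of confluent term rewrite
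systems (TRSs) is confluent. Its classical proofs~\cite{T87,KMTV94} cut terms
into layers, and the same method yields many-sorted
persistence~\cite{AT97} and several other decomposition results. Felgenhauer,
Middeldorp, Zankl, and van Oostrom~\cite{FMZO15} axiomatized the method by
means of \emph{layer systems}. They proved that a weakly layered TRS that is
confluent on terms of rank one is confluent in each of the following cases:
\begin{enumerate}
\item it is left-linear \cite[Theorem~4.1]{FMZO15},
\item it is bounded duplicating \cite[Theorem~4.3]{FMZO15},
\item it satisfies two further conditions (C$_1$) and (C$_2$)
\cite[Theorem~4.6]{FMZO15}.
\end{enumerate}
The three hypotheses are pairwise incomparable, and some hypothesis is
needed. The difficulty is \emph{fusion from above}, in which a step in the
top layer moves a subterm to a place where that layer absorbs it. In the
first case such fusion is unrestricted, but no rule may compare subterms.
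In the other two cases rules may compare subterms, but fusion from above is
bounded or forbidden everywhere, even where it has no bearing on a
comparison.

In this article we show that only the interaction of the two phenomena has
to be controlled. We call this interaction a \emph{mismatch} and prove that
confluence extends from rank one to all terms whenever no rewrite sequence
has infinitely many mismatches (Theorem~\ref{thm-main}). In cases (1) and (3)
there are no mismatches at all, and (C$_2$) is not needed. In case (2) every
sequence has finitely many. The theorem also covers non-left-linear systems
in which fusion from above goes on forever. Its proof does not proceed by
induction on the rank; it rewrites finite families of terms with shared
aliens.

Our application is order-sorted persistence, which was claimed in~\cite{AT96}
and corrected in~\cite{FMZO15}. We prove that persistence can fail only if a
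subterm can be duplicated, then lifted to a larger sort, and then compared.
Conversely, every profile of sorts that permits this chain of events admits
a counterexample (Theorem~\ref{thm-order}).

The article proceeds as follows. Section~\ref{sec-prelim} fixes notation and
Section~\ref{sec-mismatch} introduces mismatches. The main theorem is proved
in Section~\ref{sec-main} and applied to ordered sorts in
Section~\ref{sec-order}. Section~\ref{sec-limits} rules out two natural ways
of obtaining an exact criterion for individual systems. Earlier work is
discussed in Section~\ref{sec-related}, and Section~\ref{sec-conclusion}
concludes.

\section{Preliminaries}
\label{sec-prelim}

We use standard notions of term rewriting~\cite{BN98} and the terminology
of~\cite{FMZO15}. Terms are built from a signature $\FF$ and an infinite set
$\VV$ of variables. The left-hand side of a rule is not a variable and
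contains all variables of the right-hand side. We write $|t|_x$ for the number
of occurrences of $x$ in $t$. A TRS is \emph{confluent on} a set of terms if
the set is closed under rewriting and its elements are confluent.

A \emph{context} may also contain any number of holes $\square$, which are
treated as constants in matching and rewriting. Let
$\VC=\VV\cup\{\square\}$. A \emph{function position} carries a symbol from
$\FF$. We write $C\sqsubseteq D$ if $D$ results from $C$ by filling holes with
contexts, and $\sqcup$ for the partial supremum in this order. Replacing all
variables of $C$ by holes gives $C_\square$. Two rewrite sequences
\emph{mirror} each other if they apply the same rules at the same positions.
If $C\sqsubseteq s$ and $C\to^*D$ mirrors $s\to^*t$, then $D\sqsubseteq t$, and
each term filling a hole of $D$ in $t$ fills a hole of $C$ in $s$.

Let $\bL$ be a set of contexts, called \emph{layers}. A \emph{top} of a term
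$t$ is a layer $L\sqsubseteq t$. The set $\bL$ is a \emph{layer system} if
\begin{itemize}
\item[(L$_1$)] every term has a top other than $\square$,
\item[(L$_2$)] $C[x]_p\in\bL$ is equivalent to $C[\square]_p\in\bL$, for all
variables $x$, and
\item[(L$_3$)] $L[L|_p\sqcup N]_p\in\bL$ whenever $L,N\in\bL$, $p$ is a function
position of $L$, and the supremum exists.
\end{itemize}
In a \emph{variable-restricted} layer system, (L$_2$) is weakened to
\begin{itemize}
\item[(L$_2'$)] $C[x]_p\in\bL$ implies $C[\square]_p\in\bL$, which in turn
implies $C[y]_p\in\bL$ for infinitely many variables $y$.
\end{itemize}
In either case (L$_1$) and (L$_3$) give every term $t$ a greatest top
$M(t)\neq\square$, its \emph{max-top}. If $t=M(t)[t_1,\dots,t_n]$ then
$t_1,\dots,t_n$ are the \emph{aliens} of $t$. The \emph{rank} of $t$ is one if
$n=0$, and otherwise exceeds the largest rank of an alien by one. So a term
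has rank one exactly if it is a layer.

A TRS is \emph{weakly layered} if
\begin{itemize}
\item[(W)] every step $s\to t$ at a function position of $M(s)$ is mirrored by
a step $M(s)\to L$ with $L\in\bL$.
\end{itemize}
Terms of rank one are then closed under rewriting. We say that the step in
(W) \emph{fuses from above} if $L\notin\{M(t),\square\}$. Condition (C$_1$)
of~\cite{FMZO15} says that no step fuses from above. Condition (C$_2$) says
that $L[N|_p]_p\in\bL$ for all layers $L\sqsubseteq N$ and hole positions $p$ of
$L$. Finally, $\RR$ is \emph{bounded duplicating} if $\Diamond(x)\to x$
terminates relative to $\RR$, where $\Diamond$ is a fresh symbol.

\section{Mismatches}
\label{sec-mismatch}

Throughout this section $\RR$ is weakly layered according to a layer system
that may be variable-restricted. By (W), the max-top of a term passes every
equality test that the term passes. A reduct of an earlier max-top need not
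do so.

\begin{definition}
\label{def-mismatch}
Let $C\sqsubseteq t$. A \emph{mismatch} of $C$ with $t$ consists of a position
$p$ of $C$ and a rule $\ell\to r$ such that $t|_p$ is an instance of $\ell$ and
$\ell_\square\sqsubseteq C|_p$, but $C|_p$ is not an instance of $\ell$.

We write $s\rhd t$ if some sequence $s\to^*t$ is mirrored by $M(s)\to^*L$ such
that $L$ has a mismatch with $t$. The TRS is \emph{mismatch-finite} on a set
$U$ closed under rewriting if there is no infinite sequence
\[
s_0\rhd t_0\to^*s_1\rhd t_1\to^*s_2\rhd\cdots
\]
in $U$. We omit $U$ if it is the set of all terms.
\end{definition}

A mismatch always comes with \emph{twin positions} $pp_1q$ and $pp_2q$, where
$p_1$ and $p_2$ are occurrences of one variable in $\ell$, such that $C$ has a
hole at the first and a symbol other than $\square$ at the second. By (W),
$M(t)$ has no mismatch with $t$.

\begin{example}
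\label{ex-bad}
Consider the rules
\begin{align*}
\m f(y,y,x)&\to\m a & \m f(\m c,y,x)&\to\m g(y,x,x)\\
\m g(y,y,x)&\to\m b & \m g(\m c,y,x)&\to\m f(y,x,x)
\end{align*}
They are weakly layered according to
\[
\VC\cup\{\m a,\m b,\m c\}\cup
\{\m f(u,v,w),\m g(u,v,w)\mid u,v\in\VC\cup\{\m c\},\ w\in\VC\}
\]
On terms of rank one, every step yields a normal form or removes a $\m c$.
The only such terms with two one-step reducts are $\m f(\m c,\m c,x)$ and
$\m g(\m c,\m c,x)$ for a variable $x$. The first peak is joined by
$\m g(\m c,x,x)\to\m f(x,x,x)\to\m a$ and the second symmetrically. So the TRS
is confluent on rank one. It is not confluent, because
\[
\m a\leftarrow\m f(\m c,\m c,\m c)\rightleftarrows\m g(\m c,\m c,\m c)\to\m b
\]
This is the familiar four-element system that is locally confluent but not
confluent. We have $\m f(\m c,\m c,\m c)\rhd\m g(\m c,\m c,\m c)$, since
$\m f(\m c,\m c,\square)\to\m g(\m c,\square,\square)$ and the result is not an
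instance of $\m g(y,y,x)$. By symmetry $\rhd$ has a cycle. Note that every term
has a normal form, by structural induction. Hence it would not suffice to
require that every term has \emph{some} reduct from which no mismatch can be
reached.
\end{example}

\begin{example}
\label{ex-good}
Consider the rules
\[
\m f(z,z)\to\m a\qquad \m f(z,\m g(z))\to\m b\qquad
\m h(\m c,x,z,z)\to\m h(x,x,\m f(z,z),\m a)
\]
Let $\mathcal C$ be the set of contexts over $\{\m f,\m g,\m a,\m b\}$ and $\VV$.
The rules are weakly layered according to
\[
\mathcal C\cup\{\m c\}\cup
\{\m h(u,v,N,N')\mid u\in\VC\cup\{\m c\},\ v\in\VC,\ N,N'\in\mathcal C\}
\]
They terminate on rank one and have no critical pairs, so they are confluent
on rank one. The cycle
$\m h(\m c,\m c,\m a,\m a)\to\m h(\m c,\m c,\m f(\m a,\m a),\m a)\to
\m h(\m c,\m c,\m a,\m a)$ fuses from above each time it is traversed.
Nevertheless $\rhd$ is empty. Twin positions can only lie in a layer from
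$\mathcal C$ or in the parts $N$ and $N'$. In a reduct of a max-top, the holes
there are filled by terms with root $\m h$ or $\m c$, and these symbols do not
occur in $\mathcal C$.
\end{example}

The next lemma says that a subterm which fuses brings its whole max-top
along. It is implicit in the proof of \cite[Lemma~3.8]{FMZO15}.

\begin{lemma}
\label{lem-nest}
If $p$ is a non-hole position of $M(t)$ then $M(t|_p)\sqsubseteq M(t)|_p$.
\end{lemma}
\begin{proof}
This is trivial if $t|_p$ is a variable. Otherwise
$M(t)[M(t)|_p\sqcup M(t|_p)]_p$ is a top of $t$ by (L$_3$), and hence equals
$M(t)$.
\end{proof}

We now relate mismatches to the known hypotheses. The marking in part~(3)
adapts the one in \cite[Section~4.3]{FMZO15}.

\begin{lemma}
\label{lem-criteria}
Each of the following conditions implies that $\RR$ is mismatch-finite.
\begin{enumerate}
\item $\RR$ is left-linear.
\item Every rewrite sequence has only finitely many steps that fuse from
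above.
\item $\RR$ is bounded duplicating.
\end{enumerate}
Moreover, (3) implies (2).
\end{lemma}
\begin{proof}
In case (1) there are no twin positions.

For (2), let $M(s)\to^*L$ mirror $s\to^*t$. If no step fuses from above then
$L\in\{M(t),\square\}$ by induction, and neither context has a mismatch with
$t$. So every sequence witnessing $s\rhd t$ contains a step that fuses from
above.

It remains to show that (3) implies (2). For $t$ with aliens $a_1,\dots,a_n$
define recursively
$t^\Diamond=M(t)[\Diamond(a_1^\Diamond),\dots,\Diamond(a_n^\Diamond)]$, and write
$\to_\Diamond$ for steps with $\Diamond(x)\to x$. If $t=C[t_1,\dots,t_m]$ and
$C\sqsubseteq M(t)$ then
\begin{equation}
\label{eq-diamond}
C[\Diamond(t_1^\Diamond),\dots,\Diamond(t_m^\Diamond)]\to_\Diamond^*t^\Diamond
\end{equation}
with at least one step if $C\neq M(t)$. Indeed, if the $i$-th hole of $C$ is
not a hole of $M(t)$, we may fill it with $M(t_i)$ by Lemma~\ref{lem-nest}.
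This enlarges $C$ and amounts to one $\to_\Diamond$-step.

Now $s\to t$ implies $s^\Diamond\to\cdot\to_\Diamond^*t^\Diamond$, by induction
on $s$. For a step in an alien, use the induction hypothesis and
\eqref{eq-diamond} with $C=M(s)$. Any other step is mirrored by $M(s)\to L$.
Subterms compared by the rule then have equal parts in $M(s)$ and equal
aliens, so the step is mirrored on $s^\Diamond$, and we use \eqref{eq-diamond}
with $C=L$. A step that fuses from above produces at least one
$\to_\Diamond$-step, so (3) implies (2).
\end{proof}

\section{Confluence of Mismatch-Finite Systems}
\label{sec-main}

We first state the main result. In this section layer systems satisfy
(L$_2$). The variable-restricted version is Theorem~\ref{thm-restricted}.

\begin{theorem}
\label{thm-main}
Let $\RR$ be weakly layered and confluent on terms of rank one. If $\RR$ is
mismatch-finite then it is confluent. More generally, if $\RR$ is
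mismatch-finite on a set $U$ that is closed under rewriting and subterms, then
it is confluent on $U$.
\end{theorem}

With Lemma~\ref{lem-criteria} we obtain the three theorems of~\cite{FMZO15}, the
last one without (C$_2$).

\begin{corollary}
\label{cor-main}
A weakly layered TRS that is confluent on terms of rank one is confluent if it
is left-linear, or if no rewrite sequence fuses from above infinitely often.
The latter holds if it is bounded duplicating or satisfies (C$_1$). \qed
\end{corollary}

Theorem~\ref{thm-main} is strictly stronger than this corollary: it applies to
the TRS and layer system of Example~\ref{ex-good}, which satisfy none of the
listed conditions.

The proof has three parts. In Sections~\ref{sec-setup} and~\ref{sec-shared} we
define rewriting on families of terms with shared aliens and prove it
confluent as long as the shared terms stay distinct. Section~\ref{sec-index}
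studies what happens when a further term can be made equal to a member of the
family. In Section~\ref{sec-proof} we use this to build a family in which all
terms of a given peak are represented by the same member.

\subsection{Proof Setup}
\label{sec-setup}

We need an abstract lemma, a variant of Huet's strong confluence
lemma~\cite{H80} with a relative termination hypothesis.

\begin{lemma}
\label{lem-ars}
Let ${\succ}\subseteq{\To}$ be relations such that no $\To$-sequence has
infinitely many $\succ$-steps. Suppose that for every peak
$b\Leftarrow a\To c$ there is a $d$ with $c\To^*d$ and either $b\To d$ or
$b\succ\cdot\To^*d$.
\begin{enumerate}
\item Let $Z$ be a set and $Z^-$ the set of elements with a reduct in $Z$. If
all one-step reducts of elements of $Z$ lie in $Z^-$, then $Z^-$ is closed
under $\To$.
\item The relation $\To$ is confluent.
\end{enumerate}
\end{lemma}
\begin{proof}
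(1) The relation ${>}={\To^*\cdot\succ\cdot\To^*}$ is well-founded. We show by
induction on $a_0$ along $>$ that $a_0\To^*a\To c$ and $a\in Z^-$ imply
$c\in Z^-$. We use an inner induction on the distance from $a$ to $Z$. The case
$a\in Z$ is the assumption. Otherwise $a\To b$ for some $b$ closer to $Z$.
Choose $d$ for the peak $b\Leftarrow a\To c$. If $b\To d$ then $d\in Z^-$ by the
inner hypothesis. If $b\succ w\To^*d$ then $w\in Z^-$ by the inner hypothesis,
and $d\in Z^-$ by the outer one, since $a_0>w$. In both cases $c\in Z^-$.

(2) Given $a\To^*b$ and $a\To^*c$, apply (1) to the set $Z$ of reducts of $b$.
\end{proof}

For the rest of Section~\ref{sec-main} we fix $\RR$ and $U$ as in
Theorem~\ref{thm-main}, and a peak of two finite rewrite sequences in $U$ that
is to be joined. We choose distinct variables $\xi_1,\xi_2,\dots$ that do not
occur in the peak and call them \emph{names}. We discard from $U$ all terms
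containing names, which preserves the assumptions on $U$.

Replacing the names in a term $g$ by holes gives $g^\circ$. By (L$_2$), $g$ has
rank one exactly if $g^\circ$ is a layer. For a tuple $S=(t_1,\dots,t_n)$ of
terms without names, $gS$ is the result of substituting $t_j$ for $\xi_j$; here
$g$ contains no names beyond $\xi_n$. We say that $g$ \emph{fits} $S$ if
$g^\circ\sqsubseteq M(gS)$. Terms of rank one always fit. The entries of tuples
$S$ and $S'$ are always denoted by $t_i$ and $t_i'$.

\begin{definition}
A \emph{scheme} is a tuple $E=(e_1,\dots,e_n)$ of terms of rank one such that
$e_i$ contains only names $\xi_j$ with $j<i$. Its \emph{value} $\val E$ is the
unique tuple $S$ with $t_i=e_iS$ for all $i$. We write $E\to E'$ for a rewrite
step in one component. An \emph{unfolding} step $g\unf_Eh$ replaces one
occurrence of a name $\xi_j$ by $e_j$.
\end{definition}

Schemes are closed under rewriting. Rewriting of schemes is confluent because
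$\RR$ is confluent on rank one. Unfolding terminates, and $g\unf_Eh$ implies
$g\val E=h\val E$ and $g^\circ\sqsubseteq h^\circ$.

\begin{definition}
Suppose that all aliens of $t$ occur in $S$. The \emph{standard form} $\std t$
of $t$ over $S$ is obtained by filling each hole of $M(t)$ with the name
$\xi_j$, where $j$ is least such that $t_j$ is the alien at that hole. A
\emph{state} is a tuple $S$ of terms from $U$ such that, for all $i$, the aliens
of $t_i$ are among $t_1,\dots,t_{i-1}$. Its \emph{standard scheme} is
$\std S=(\std{t_1},\dots,\std{t_n})$, which has value $S$. If $\std S\to^*E$ then
$S\To\val E$ is a \emph{shared step}.
\end{definition}

\begin{lemma}
\label{lem-unfold}
Let $S=\val E$ and let $g$ be a term with names among $\xi_1,\dots,\xi_k$ that
fits $S$. Then $g\unf_E^*h$ for some $h$ with $h^\circ=M(gS)$. Hence the aliens
of $gS$ are among $t_1,\dots,t_k$. If these $k$ terms are distinct then
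$h=\std{gS}$.
\end{lemma}
\begin{proof}
If $g^\circ\neq M(gS)$ then some name $\xi_j$ occurs in $g$ at a non-hole
position $p$ of $M(gS)$. By Lemma~\ref{lem-nest},
$e_j^\circ\sqsubseteq M(t_j)\sqsubseteq M(gS)|_p$, so $g[e_j]_p$ fits $S$. We
repeat this until equality holds.
\end{proof}

\begin{lemma}
\label{lem-basic}
Let $S$ be a state of length $n$.
\begin{enumerate}
\item If $S\To S'$ then $S'$ is a state and $t_i\to^*t_i'$ for all $i$.
\item The reducts of a prefix of $S$ are the corresponding prefixes of the
reducts of $S$.
\item If the aliens of $u\in U$ are among $t_1,\dots,t_k$, then the reducts of
$(t_1,\dots,t_k,u)$ are exactly the reducts of $(t_1,\dots,t_n,u)$ with the
entries $k+1,\dots,n$ deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\std S\to^*E$ and $S'=\val E$. By induction on $i$ we have
$t_i\to^*e_iS\to^*e_iS'=t_i'$. So $t_i'\in U$, and $S'$ is a state by
Lemma~\ref{lem-unfold}. In (2) and (3), the retained components of the standard
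scheme do not mention the names of the deleted ones. This gives the claims for
one step. By Lemma~\ref{lem-unfold} the assumption of (3) holds again after
that step.
\end{proof}

\begin{definition}
A state is \emph{separated} if each of its reducts, including itself, has
pairwise distinct entries. A non-empty state is \emph{admissible} if deleting
its last entry leaves a separated state. We write $S\succ S'$ if $S\To S'$ and
$t_i\rhd\cdot\to^*t_i'$ for some $i$.
\end{definition}

Both classes of states are closed under $\To$. No $\To$-sequence has infinitely
many $\succ$-steps. Otherwise one index $i$ would be responsible for infinitely
many of them, and by Lemma~\ref{lem-basic}(1) the $i$-th entries would
contradict mismatch-finiteness on $U$.

\subsection{Confluence of Shared Steps}
\label{sec-shared}

After a shared step, the resulting scheme need not be standard. We therefore
have to transfer rewrite sequences from a scheme to an unfolding of it. Let
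$S=\val E$. A \emph{move} over $S$ on a term $h$ of rank one is either a rewrite
step or a \emph{repair}. A repair replaces $h$ by $\std{hS}$ and is allowed only
if $h^\circ$ has a mismatch with $hS$. Moves preserve rank one, and repairs
preserve $hS$.

\begin{lemma}[projection]
\label{lem-project}
Let $E\to^*E'$ and $S=\val E$, with $t_1,\dots,t_k$ distinct. Let $g$ have names
among $\xi_1,\dots,\xi_k$. If $g\to^*g'$ and $g\unf_E^*h$ with $h$ of rank one,
then a sequence of moves over $S$ leads from $h$ to some $h'$ with
$g'\unf_{E'}^*h'$.
\end{lemma}
\begin{proof}
We first prove the claim for $E'=E$, where it suffices to treat one step
$g=g[\ell\sigma]_p\to g[r\sigma]_p=g'$. We have
$\ell_\square\sqsubseteq h^\circ|_p$, and $(hS)|_p=(gS)|_p$ is an instance of
$\ell$. If $h^\circ|_p$ is not an instance of $\ell$ then we repair $h$. This is a
further unfolding by Lemma~\ref{lem-unfold}, and it removes the mismatch by (W).
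So assume that $h^\circ|_p$ is an instance of $\ell$. Since $t_1,\dots,t_k$ are
distinct, a subterm $u$ of $h$ is determined by $u^\circ$ and $uS$. Hence
$h|_p=\ell\tau$ for some $\tau$, and $\sigma(x)\unf_E^*\tau(x)$ for all variables
$x$ of $\ell$. We obtain $h\to h[r\tau]_p$ and $g'\unf_E^*h[r\tau]_p$.

In the general case we maintain terms $c$ and $d$ such that $d$ is reached from
$h$ by moves and
\[
g'\unf_{E'}^*c\unf_E^*d
\]
The special case provides such a pair with $c=g'$. If $c\neq d$ then
$c\unf_Ec[e_j]_q\unf_E^*d$ for some occurrence $q$ of a name $\xi_j$. We apply
the special case to $c[e_j]_q\to^*c[e_j']_q$ and obtain moves from $d$ to some
$d'$ with $c[e_j']_q\unf_E^*d'$. We continue with the pair $c[e_j']_q$ and $d'$.
As $c\unf_{E'}c[e_j']_q$ and unfolding terminates, we eventually reach $c=d$.
\end{proof}

\begin{lemma}
\label{lem-simulate}
Let $S=\val E$ be an admissible state and $S'=\val{E'}$.
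\begin{enumerate}
\item If $E\to E'$ then $S\To S'$.
\item If $E\to^*E'$ then $S\To S'$ or $S\succ\cdot\To^*S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$ the terms $t_1,\dots,t_{i-1}$ are distinct, so
$e_i\unf_E^*\std{t_i}$ by Lemma~\ref{lem-unfold}. Lemma~\ref{lem-project} gives
moves from $\std{t_i}$ to some $h_i$ with $e_i'\unf_{E'}^*h_i$. Since
$h_iS'=t_i'$ for all $i$, the scheme $H=(h_1,\dots,h_n)$ has value $S'$. If no
repair occurs then $\std S\to^*H$ and thus $S\To S'$.

(1) Let the step be in component $j$. We check that the construction in
Lemma~\ref{lem-project} makes no repair. For $i<j$ it makes no step and for
$i=j$ it makes one. For $i>j$ it makes one step whenever it unfolds an
occurrence of $\xi_j$. These occurrences are pairwise parallel, because
unfoldings of $e_j'$ do not contain $\xi_j$. So every step acts on a subterm of
$\std{t_i}$ that has not been changed before. A mismatch there would be a
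mismatch of $M(t_i)$ with $t_i$, which (W) excludes.

(2) Starting from $\std S$, perform the moves of component $n$, then those of
component $n-1$, and so on. While component $i$ is processed, the earlier
components still have the values $t_1,\dots,t_{i-1}$. Hence a repair does not
change the value of the scheme. By (1), every other move induces a shared step
between values, and so all values are admissible states. Suppose that there is
a repair. Let $F$ be the scheme just before the first one, and let the repair
act on the $i$-th component $d$ of $F$. Then $\std S\to^*F$, and the $i$-th entry
of $\val F$ is $dS$. The sequence $t_i\to^*dS$ is mirrored by
$M(t_i)\to^*d^\circ$, and $d^\circ$ has a mismatch with $dS$. Therefore
$S\succ\val F\To^*S'$.
\end{proof}

\begin{lemma}[Main Lemma]
\label{lem-main}
On admissible states, $\To$ and $\succ$ satisfy the assumptions of
Lemma~\ref{lem-ars}.
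\end{lemma}
\begin{proof}
A peak of shared steps is given by $\std S\to^*E_1$ and $\std S\to^*E_2$. Let
$E_3$ be a common reduct of $E_1$ and $E_2$, and apply
Lemma~\ref{lem-simulate}(2) to $E_1\to^*E_3$ and to $E_2\to^*E_3$.
\end{proof}

\subsection{Indices}
\label{sec-index}

The last entry of an admissible state may become equal to an earlier one. We
show that this possibility is never lost and that the earlier entry is unique.

\begin{definition}
An admissible state of length $n+1$ has \emph{index} $b\leqslant n$ if it has a
reduct whose last entry equals its $b$-th entry.
\end{definition}

\begin{lemma}
\label{lem-index}
Let $X$ be admissible. If $X\To Y$ then $X$ has index $b$ if and only if $Y$
does. Furthermore, $X$ has at most one index.
\end{lemma}
\begin{proof}
Let $Z$ consist of the admissible states of length $n+1$ whose last entry equals
the $b$-th. Consider $S\in Z$ and $\std S\to^*E$. Components $b$ and $n+1$ of
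$\std S$ coincide, so by confluence on rank one $E\to^*E'$ with
$e_b'=e_{n+1}'$. Lemma~\ref{lem-simulate} gives $\val E\To^*\val{E'}\in Z$. By
Lemmata~\ref{lem-main} and~\ref{lem-ars}(1), having index $b$ is preserved by
$\To$. The converse implication is trivial.

Suppose that $X$ has indices $b>c$. By the first part we may assume that
$X=(t_1,\dots,t_n,t_b)$. The aliens of $t_b$ are among $t_1,\dots,t_{b-1}$. Since
$X$ has index $c$, Lemma~\ref{lem-basic}(3) yields a reduct of $(t_1,\dots,t_b)$
whose entries $c$ and $b$ are equal. By Lemma~\ref{lem-basic}(2) this contradicts
admissibility.
\end{proof}

Let $S$ be separated and let $g$ fit $S$, with $gS\in U$. By
Lemma~\ref{lem-unfold},
\[
\ext Sg=(t_1,\dots,t_n,gS)
\]
is an admissible state. These assumptions on $S$ and $g$ are in force in the next
two lemmata. Note that $g$ need not have rank one.

\begin{lemma}
\label{lem-fit}
If $S\To S'$ and $g\to^*g'$ then $g'$ fits $S'$ and
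$\ext Sg\To^*\ext{S'}{g'}$.
\end{lemma}
\begin{proof}
Let $E=\std S\to^*E'$ with $\val{E'}=S'$, and let $h=\std{gS}$. By
Lemmata~\ref{lem-unfold} and~\ref{lem-project} there are moves from $h$ to some
$h'$ with $g'\unf_{E'}^*h'$. As $h'$ has rank one,
$g'^\circ\sqsubseteq h'^\circ\sqsubseteq M(h'S')=M(g'S')$. Now pass from the scheme
$(E,h)$ to $(E,h')$ by these moves, and then to $(E',h')$ by rewriting. Repairs
preserve the value and rewrite steps induce shared steps by
Lemma~\ref{lem-simulate}(1). The first value is $\ext Sg$ and the last is
$\ext{S'}{g'}$.
\end{proof}

\begin{lemma}[folding]
\label{lem-fold}
Let $u=g|_p$ have rank one and let $\ext Su$ have index $b$. Then $S$ has a reduct
$S'$ such that $g[\xi_b]_p$ fits $S'$ and $\ext Sg\To^*\ext{S'}{g[\xi_b]_p}$.
\end{lemma}
\begin{proof}
We use induction on the length of a sequence from $\ext Su$ that witnesses the
index. If $uS=t_b$ we take $S'=S$. Otherwise $u$ is not a name, because the only
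index of $\ext S{\xi_c}$ is $c$. So $p$ is a non-hole position of $M(gS)$. By
Lemma~\ref{lem-nest} the term $g_1=g[\std{uS}]_p$ fits $S$, and $g_1S=gS$. The
first step of the witnessing sequence leads to a state $\ext{S_1}{u'}$ with
$S\To S_1$ and $\std{uS}\to^*u'$. Applying Lemma~\ref{lem-fit} to $g_1$, we find
that $g[u']_p$ fits $S_1$ and $\ext Sg\To^*\ext{S_1}{g[u']_p}$. The induction
hypothesis applies to $S_1$ and $g[u']_p$.
\end{proof}

\subsection{Proof of the Main Theorem}
\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $A$ be the finite set of all subterms of terms in the given peak. For a map
$\nu$ from $A$ to positive integers, let $x^\flat=x$ for variables and
$f(u_1,\dots,u_m)^\flat=f(\xi_{\nu(u_1)},\dots,\xi_{\nu(u_m)})$. These terms have
rank one by (L$_1$) and (L$_2$). We construct a separated state $S$ and a map
$\nu$ such that for all $u\in A$,
\begin{itemize}
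\item[(i)] $u\to^*t_{\nu(u)}$, and
\item[(ii)] $\ext S{u^\flat}$ has index $\nu(u)$.
\end{itemize}
Both properties are preserved when $S$ is replaced by a reduct
(Lemmata~\ref{lem-basic}(1), \ref{lem-index}, and~\ref{lem-fit}), or by a separated
state with one more entry appended (Lemma~\ref{lem-basic}(3)).

We start with the empty state and treat the terms $u\in A$ in order of size.
Property (i) for the arguments of $u$ gives $u\to^*u^\flat S$, so $u^\flat S\in U$.
If $\ext S{u^\flat}$ has an index $b$, then it reduces to a state
$\ext{S'}{\xi_b}$. We replace $S$ by $S'$ and let $\nu(u)=b$. If it has no index,
then it is separated. We take it as the new $S$ and let $\nu(u)$ be its length.
In both cases (i) and (ii) hold for $u$.

Say that $g$ \emph{abbreviates} $u\in A$ if $g$ results from $u$ by replacing
some subterms $v$ by $\xi_{\nu(v)}$. Then $u\to^*gS'$ for every reduct $S'$ of the
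final state $S$, so $gS'\in U$. We claim:
\begin{center}
if $g$ abbreviates $u$ and fits a reduct $S'$ of $S$, then $\ext{S'}g$ has index
$\nu(u)$.
\end{center}
We use induction on the number of symbols in $g$ other than names. If $g$ is a
name then $g=\xi_{\nu(u)}$ and we are done. Otherwise let $p$ be an innermost
position of $g$ that does not carry a name, and let $v=u|_p$. Then
$g|_p=v^\flat$. By (ii) and Lemma~\ref{lem-fold},
$\ext{S'}g\To^*\ext{S''}{g[\xi_{\nu(v)}]_p}$, where $g[\xi_{\nu(v)}]_p$ fits $S''$
and abbreviates $u$. The claim follows from the induction hypothesis.

Next let $\ell\sigma\to r\sigma$ be a contraction performed in the peak. Both terms
lie in $A$. With $\tau(x)=\xi_{\nu(\sigma(x))}$ for the variables $x$ of $\ell$,
they are abbreviated by $\ell\tau$ and $r\tau$. By (W) the max-top of $\ell\tau S$ is
an instance of $\ell$, so $\ell\tau$ fits $S$. By Lemma~\ref{lem-fit}, applied to the
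trivial step $S\To S$, the term $r\tau$ fits $S$ and
$\ext S{\ell\tau}\To^*\ext S{r\tau}$. The claim and Lemma~\ref{lem-index} yield
$\nu(\ell\sigma)=\nu(r\sigma)$.

By (ii) and the uniqueness of indices, $\nu(u)$ is determined by the root symbol
of $u$ and the values of $\nu$ on its arguments. Hence every step of the peak
preserves $\nu$. All its terms therefore have the same value $b$ under $\nu$, and
by (i) they have the common reduct $t_b$.
\end{proof}

\section{Order-sorted Persistence}
\label{sec-order}

Section~\ref{sec-profiles} states our characterization.
Section~\ref{sec-restricted} extends the main theorem to variable-restricted layer
systems, and Sections~\ref{sec-safe} and~\ref{sec-critical} prove the two
directions of the characterization.

\subsection{Profiles}
\label{sec-profiles}

A \emph{sort attachment} consists of a partially ordered set of sorts, a type
$f:\alpha_1\times\dots\times\alpha_n\to\alpha$ for each function symbol, and a sort
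for each variable, with infinitely many variables of each sort. The sort of a term
or non-empty context is the (result) sort of its root symbol. If $f$ occurs at
position $p$ then $\alpha_i$ is the \emph{expected sort} of position $pi$. A
non-root, non-hole position is \emph{ill-sorted} if the sort of its symbol is not
less than or equal to its expected sort. Terms and contexts without ill-sorted
positions are \emph{sorted}.

As in \cite[Definition~6.2]{FMZO15}, a TRS is \emph{compatible} with the attachment
if for each rule $\ell\to r$ both sides are sorted,
$\sort(r)\leqslant\sort(\ell)$, and every occurrence of a variable $x$ in $\ell$ has
expected sort $\sort(x)$.

\begin{definition}
A \emph{profile} is a triple $(D,\nearrow,K)$, where $D$ and $K$ are sets of sorts
and ${\nearrow}\subseteq{<}$. A compatible TRS \emph{obeys} it if the following
holds for each rule $\ell\to r$ and each variable $x$ of sort $\alpha$.
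\begin{itemize}
\item \emph{Duplication.} If $|r|_x>|\ell|_x$ then $\alpha\in D$.
\item \emph{Lifting.} Let $\beta>\alpha$. If $x$ occurs in $r$ with expected sort
$\beta$, or if $r=x$ and $\sort(\ell)\leqslant\beta$, then $\alpha\nearrow\beta$.
\item \emph{Comparison.} If $|\ell|_x>1$ then $\alpha\in K$.
\end{itemize}
A sort $\gamma$ \emph{encloses} $\alpha$ if $\gamma=\alpha$ or some sorted context
of sort at most $\gamma$ has a hole of expected sort $\alpha$. The profile is
\emph{critical} if there are sorts $\alpha\nearrow^+\beta$ such that $\alpha$ is
enclosed by a sort in $D$ and $\beta$ is enclosed by a sort in $K$.
\end{definition}

\begin{theorem}
\label{thm-order}
Fix a sort attachment and a profile.
\begin{enumerate}
\item If the profile is not critical, then every compatible TRS that obeys it and
is confluent on sorted terms is confluent.
\item If it is critical, then some finite compatible TRS obeys it and is
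terminating and confluent on sorted terms, but is not confluent. This TRS uses
additional constants, and additional symbols of a fresh result sort that is
incomparable with the given sorts and is not an argument sort.
\end{enumerate}
\end{theorem}

The extension in (2) does not change enclosure among the given sorts. For a finite
TRS and signature with finitely many sorts, criticality of the least profile is a
graph reachability problem.

In \cite[Theorem~6.3]{FMZO15} persistence is proved for compatible TRSs that are
left-linear, bounded duplicating, or strongly compatible. Left-linear,
non-duplicating, and strongly compatible TRSs obey profiles in which $K$, $D$, and
$\nearrow$, respectively, is empty. The bounded duplicating case follows from
Lemma~\ref{lem-criteria} and Theorem~\ref{thm-restricted}. In part~(1) all three
components may be non-empty.

\begin{example}[Example~\ref{ex-good} revisited]
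Take sorts $0,1,2,3$ with $0<1$. Let $x:0$, $\m c:1$, and
$\m h:1\times0\times2\times2\to3$, and let $z,\m a,\m b,\m f,\m g$ involve only
sort $2$. The rule for $\m h$ duplicates, lifts, and compares. The TRS obeys the
profile with $D=\{0\}$, $0\nearrow1$, and $K=\{2\}$, which is not critical because
$2$ does not enclose $1$.
\end{example}

\subsection{Variable-restricted Layer Systems}
\label{sec-restricted}

Let $\RR$ be weakly layered according to a variable-restricted layer system $\bV$.
Let $\bL_\bV=\{C\mid C_\square\in\bV\}$, and let $W$ be the set of terms in
$\bL_\bV$. Clearly $\bL_\bV$ is a layer system containing $\bV$. The max-top of $t$
according to $\bL_\bV$ is the one according to $\bV$ with the holes at variable
positions of $t$ filled in. Hence (W) carries over to $\bL_\bV$. The next proof
uses the least representatives of \cite[Section~6.3]{FMZO15}.

\begin{lemma}
\label{lem-variables}
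If $\RR$ is confluent on the terms in $\bV$ and mismatch-finite on $W$ according to
$\bV$, then it is confluent on $W$.
\end{lemma}
\begin{proof}
For $t\in W$, call a variable $y$ \emph{allowed} at a variable position $p$ of $t$
if $t_\square[y]_p\in\bV$. By (L$_2'$) and (L$_3$), a context $C$ with
$C_\square=t_\square$ lies in $\bV$ exactly if each of its variables is allowed at
its position.

Fix $s\in W$. By (L$_2'$) there are a linear term $s'\in\bV$ and a map $\chi$ from
variables to variables with $s'\chi=s$. Order the finite set $Y$ of variables of
$s'$ linearly. A \emph{representative} of $t$ is a term $t'\in\bV$ with variables
from $Y$ such that $t'\chi=t$. If $t$ has a representative, then it has a least one
$\hat t$, which carries at each variable position $p$ the least allowed $y\in Y$
with $\chi(y)=t|_p$. Let $t^y$ be $t$ with every variable replaced by $y$. On terms
with a representative, define $t\To u$ if $\hat t\to^*u'$ for some $u'$ with
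$u'\chi=u$. Define $t\succ u$ if in addition $t^y\rhd\cdot\to^*u^y$ for some
$y\in Y$. Since $t\To u$ implies $t^y\to^*u^y$ and $Y$ is finite, no $\To$-sequence
has infinitely many $\succ$-steps.

Suppose that $t\to^*u$ is mirrored by $\hat t\to^*u'$, but a further step from $u$
cannot be mirrored on $u'$. We claim that $t\succ u$ and that the sequence is not
empty. Two positions compared by the rule carry variables $y<z$ in $u'$, with
$\chi(y)=\chi(z)$. The max-top $M(t^y)$ contains all function symbols of $t$. It has
$y$ wherever $\hat t$ has $y$. It has $\square$ wherever $\hat t$ has $z$, since $y$
is not allowed there by minimality. Mirrored steps preserve these three facts. Now
mirror $t^y\to^*u^y$ on $M(t^y)$ for as long as possible. If a step fails, we have
found a mismatch. If none fails, the final context has $y$ and $\square$ at the two
compared positions, which is again a mismatch. Thus $t^y\rhd\cdot\to^*u^y$, and by
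(W) the sequence is not empty.

Consequently $t\to v$ implies $t\To v$, and $t\to^*v$ implies $t\To v$ or
$t\succ\cdot\To^*v$. The ends of a peak $t\Leftarrow\cdot\To u$ have representatives
that are reducts of one term in $\bV$, so $t$ and $u$ are joinable in $\RR$. By
Lemma~\ref{lem-ars}, $\To$ is confluent. Hence $s$ is confluent.
\end{proof}

\begin{theorem}
\label{thm-restricted}
Let $\RR$ be weakly layered, mismatch-finite, and confluent on terms of rank one,
all according to a variable-restricted layer system $\bV$. Then $\RR$ is confluent.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-variables}, $\RR$ is confluent on rank one according to
$\bL_\bV$. In view of Theorem~\ref{thm-main}, it suffices to show that $s\rhd t$
according to $\bL_\bV$ implies $s\rhd\cdot\to^*t$ according to $\bV$. Let the
witnessing sequence of contexts end in $L$, and mirror it for as long as possible on
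the max-top of $s$ according to $\bV$. Corresponding contexts have the same function
positions, so a failing step is a mismatch. Otherwise we reach a context $N$ with
$N_\square=L_\square$. Aliens according to $\bL_\bV$ are not variables. Hence the twin
positions of the mismatch of $L$ carry a hole and a function symbol, and $N$ has the
same mismatch.
\end{proof}

\subsection{Non-critical Profiles}
\label{sec-safe}

An alien that fuses may expose aliens of its own. To avoid having to count these, we
apply the main theorem to an increasing sequence of layer systems
$\bV\subseteq\bL_0\subseteq\bL_1\subseteq\cdots$. Each consists of the contexts
without \emph{forbidden} positions, where a position is forbidden
\begin{itemize}
\item for $\bV$ if it is ill-sorted,
\item for $\bL_0$ if it is an ill-sorted function position,
\item for $\bL_{d+1}$ if it is an ill-sorted function position and the subcontext at
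it is not a ground term (without holes) from $\bL_d$.
\end{itemize}
These sets are closed under subterms, $\bL_0=\bL_\bV$, and every ground term lies in
some $\bL_d$. Let $U_d$ be the set of terms in $\bL_d$.

\begin{lemma}
\label{lem-tower}
Each $\bL_d$ is a layer system and $\bV$ is a variable-restricted layer system. In
each of them $M(t)$ results from cutting $t$ at its outermost forbidden positions.
If $\RR$ is compatible, then each of them is closed under rewriting and satisfies
(W).
\end{lemma}
\begin{proof}
Conditions (L$_1$) and (L$_2$), or (L$_2'$) for $\bV$, are immediate. For (L$_3$), an
ill-sorted position of $L[L|_p\sqcup N]_p$ stems from an ill-sorted position of $L$
or of $N$. It is not forbidden there, so it carries a variable or a ground term,
which merging does not alter.

No top of $t$ has a symbol other than $\square$ at a forbidden position of $t$.
Cutting at the outermost forbidden positions gives a layer, because the ground terms
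permitted at ill-sorted positions contain no forbidden positions and thus stay
intact. This layer is therefore $M(t)$.

Let $s|_p$ be an instance of a left-hand side $\ell$, with $p$ a function position of
$M(s)$. No position of $\ell$ is ill-sorted. All occurrences of a variable in $\ell$
have the same expected sort, so their instances are cut in the same way. Hence
$M(s)|_p$ is an instance of $\ell$.

It remains to show closure under rewriting. A step at or below an ill-sorted position
can only occur for $\bL_{d+1}$. It takes place in a ground term from $\bL_d$, and we
use induction on $d$. After any other step, the function positions of the right-hand
side are not ill-sorted, by compatibility. Instances of variables have moved to the
root or to positions whose expected sort is at least as large as before. So no
forbidden position arises.
\end{proof}

\begin{lemma}
\label{lem-count}
Let $\RR$ be compatible and obey a non-critical profile. Then $\RR$ is mismatch-finite
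on $U_0$ according to $\bV$, and on $U_{d+1}$ according to $\bL_d$ for every $d$.
\end{lemma}
\begin{proof}
The following facts hold in all these cases.
\begin{itemize}
\item[(a)] The aliens of the terms under consideration have rank one.
\item[(b)] No position above a hole of a layer is ill-sorted.
\item[(c)] Whether a non-root hole $q$ of a top of $t$ is a hole of $M(t)$ depends only
on $t|_q$ and the expected sort of $q$.
\end{itemize}
If the holes of a top $L$ of $t$ are filled by terms of rank one, then by
Lemma~\ref{lem-nest} every hole of $M(t)$ is a hole of $L$.

Call a hole \emph{hot} if its expected sort $\alpha$ satisfies $\alpha\nearrow^+\beta$
for some $\beta$ enclosed by a sort in $K$. Let $\mu(t)$ be the number of hot holes of
$M(t)$. We show that $\mu$ never increases under rewriting and strictly decreases along
$\rhd$. For a step $s\to t$ in an alien, $M(s)$ is a top of $t$, and
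$\mu(t)\leqslant\mu(s)$ follows from (a).

Now let $M(s)\to^*L$ mirror $s\to^*t$. For every rule $\ell\to r$ and variable $x$, fix
a map from the occurrences of $x$ in $r$ to those in $\ell$, injective if
$|r|_x\leqslant|\ell|_x$. In each step this assigns to every hole an \emph{origin}, a
hole of the previous context that is filled by the same term. From the origin to a
non-root hole, the expected sort stays the same or increases along $\nearrow$. So
origins of hot holes are hot. If a hole is the origin of two holes, then it lies in the
instance of a duplicated variable, and by (b) its expected sort is enclosed by a sort in
$D$. As the profile is not critical, such a hole is not hot. It follows that two distinct
holes of $L$, at least one of them hot, trace back to distinct holes of $M(s)$. The hot
holes of $M(t)$ are holes of $L$ by (a), so $\mu(t)\leqslant\mu(s)$.

Suppose moreover that $L$ has a mismatch with $t$, and let $q$ be the hole among its twin
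positions. By (b), the expected sort $\beta$ of $q$ is enclosed by a sort in $K$. Since
$L\sqsubseteq M(t)$ and $M(t)$ has no mismatch with $t$, the position $q$ is not a hole of
$M(t)$. It traces back to a hole $q_0$ of $M(s)$ with expected sort
$\alpha\nearrow^*\beta$, and $\alpha\neq\beta$ by (c). So $q_0$ is hot, and no hot hole of
$M(t)$ traces back to it. Hence $\mu(t)<\mu(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-order}(1)]
Add infinitely many fresh constants to the signature. This changes neither enclosure nor
confluence on sorted terms, because a fresh constant behaves like a variable of its sort.
By Lemmata~\ref{lem-variables} and~\ref{lem-count}, $\RR$ is confluent on $U_0$. If it is
confluent on $U_d$, then Theorem~\ref{thm-main}, applied to $\bL_d$ and $U=U_{d+1}$, shows
with Lemma~\ref{lem-count} that it is confluent on $U_{d+1}$. Hence all ground terms are
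confluent. Replacing variables by distinct fresh constants extends this to all terms.
\end{proof}

\subsection{Critical Profiles}
\label{sec-critical}

For the converse we spread Example~\ref{ex-bad} along the given chain of sorts.

\begin{proof}[Proof of Theorem~\ref{thm-order}(2)]
Let $\alpha_0\nearrow\cdots\nearrow\alpha_k$ with $k\geqslant1$, where $\gamma\in D$
encloses $\alpha_0$ and $\delta\in K$ encloses $\alpha_k$. Let $F$ and $G$ be contexts
witnessing these two enclosures, with $F=\square$ if $\gamma=\alpha_0$ and $G=\square$ if
$\delta=\alpha_k$. Using fresh constants we may assume that each has a single hole and no
variables. Take a fresh constant $\m c:\alpha_k$ and variables $v:\gamma$, $w:\delta$, and
$x_j:\alpha_j$. For $i\in\{0,1\}$ and $0\leqslant j<k$ consider the rules
\begin{align*}
\m A_i(w,w,v)&\to\m e_i &
\m C_i(w,F[x_0],v)&\to\m H_{i,0}(w,x_0,v)\\
\m A_i(G[\m c],w,F[x_0])&\to\m B_i(w,F[x_0]) &
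\m H_{i,j}(w,x_j,v)&\to\m H_{i,j+1}(w,x_j,v)\\
\m B_i(w,v)&\to\m C_i(w,v,v) &
\m H_{i,k}(w,x_k,v)&\to\m A_{1-i}(w,G[x_k],v)
\end{align*}
The symbols $\m e_i$, $\m A_i$, $\m B_i$, $\m C_i$, and $\m H_{i,j}$ (for $j\leqslant k$)
have the fresh result sort. The argument sorts of the last four are
$\delta\times\delta\times\gamma$, $\delta\times\gamma$, $\delta\times\gamma\times\gamma$,
and $\delta\times\alpha_j\times\gamma$. The TRS is compatible and obeys the profile. The
rules other than the first compose to
\begin{equation}
\label{eq-round}
\m A_i(G[\m c],t,F[u])\to^+\m A_{1-i}(t,G[u],F[u])
\end{equation}
Hence $\m A_0(G[\m c],G[\m c],F[\m c])$ has the two normal forms $\m e_0$ and $\m e_1$.

A sorted term can only be rewritten at the root. If the left-hand side of
\eqref{eq-round} is sorted, then $\sort(u)\leqslant\alpha_0<\alpha_k$ and thus
$u\neq\m c$. After two rounds of \eqref{eq-round} the first argument is $G[u]$, so there is
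no third round. This proves termination on sorted terms. The only sorted terms with two
one-step reducts have the form $\m A_i(G[\m c],G[\m c],F[u])$. One reduct is $\m e_i$, and
the other rewrites to $\m A_i(G[u],G[u],F[u])$ and then to $\m e_i$. Confluence on sorted
terms follows from Newman's lemma.
\end{proof}

\section{Limits of Exact Criteria}
\label{sec-limits}

Theorem~\ref{thm-order} is exact for profiles, whereas Theorem~\ref{thm-main} gives only a
sufficient condition for an individual TRS. One might hope to dispense with its hypothesis
by checking terms of rank two, or of some other fixed rank. Failing that, one might hope for
an effective condition that is necessary and sufficient. Both are impossible.

\begin{theorem}
\label{thm-limits}
For every $k$ there is a finite weakly layered TRS that is terminating and confluent on terms
of rank at most $k$, but is not confluent. Moreover, confluence is undecidable for finite
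weakly layered TRSs that are terminating and confluent on terms of rank one. Both claims hold
for the layer systems $\bL_0$ of finite sorted signatures.
\end{theorem}
\begin{proof}
Let $(u_1,v_1),\dots,(u_n,v_n)$ be an instance of Post's correspondence
problem~\cite{P46}, with non-empty words over the unary symbols $\m p$ and $\m q$. For
$1\leqslant i\leqslant n$ and $o\in\{\m p,\m q\}$ take the rules
\begin{align*}
\m h(\m d_i(y),z,z',x)&\to\m h(y,u_i(z),v_i(z'),x) & \m f(w,w)&\to\m a\\
\m h(\m c,o(z),o(z),x)&\to\m g(\m h(x,\m e,\m e,x)) & \m f(w,\m g(w))&\to\m b
\end{align*}
The rules for $\m f$ are Huet's~\cite{H80}. There are no critical pairs. The TRS is compatible
with the sorts $0,\dots,4$, where $0<1$, and
\begin{gather*}
x,y:0\qquad \m c:1\qquad \m d_i:0\to1\qquad z,z',\m e:2\qquad \m p,\m q:2\to2\\
\m h:1\times2\times2\times0\to3\qquad w:3\qquad \m g:3\to3\qquad
\m f:3\times3\to4\qquad \m a,\m b:4
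\end{gather*}
By Lemma~\ref{lem-tower} it is weakly layered according to $\bL_0$. The \emph{code} of a
sequence $i_1,\dots,i_m$ is $\m d_{i_m}(\cdots\m d_{i_1}(\m c)\cdots)$. Any term containing it
has rank greater than $m$. If $s$ is the code of a solution, then $t=\m h(s,\m e,\m e,s)$
satisfies $t\to^+\m g(t)$, and $\m f(t,t)$ has the normal forms $\m a$ and $\m b$.

Suppose that there is no solution of length less than $k$. Rewriting does not increase the rank
\cite[Lemma~3.12]{FMZO15}, so no code of a solution occurs in a rewrite sequence from a term of
rank at most $k$. In such a sequence, write $\m h'$ for each $\m h$ created by the lower left
rule, and keep this mark under copying and under the upper left rule. No step creates $\m d_i$
or $\m c$ at the root of the contracted subterm. Thus, if the lower left rule ever applied at an
$\m h'$, the first argument of that symbol would have been the code of a solution when it was
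created. So this never happens. All steps of the marked sequence then decrease in a
lexicographic path order in which $\m h>\m h'>\m f$ and all other symbols are smaller. Marks in
compared arguments do not matter, since these arguments are erased. Hence the TRS is terminating,
and therefore confluent, on terms of rank at most $k$.

So the TRS is always terminating and confluent on rank one, and it is confluent if and only if the
instance has no solution. Post's problem is undecidable. In particular there are solvable instances
whose shortest solutions are arbitrarily long. Both claims follow.
\end{proof}

\section{Related Work}
\label{sec-related}

\subsection{Layer Systems}

The framework, the notion of fusion from above, bounded duplication, and variable-restricted layer
systems are all taken from~\cite{FMZO15}. Its conference precursor~\cite{FZM11} uses different,
incomparable conditions that do not include (C$_2$). That condition was added for the sake of a
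constructive proof \cite[Section~7.2]{FMZO15}, so its removal alone is not the point of
Corollary~\ref{cor-main}. We make no claim of constructivity, because Section~\ref{sec-proof}
distinguishes cases on whether a state has an index. Felgenhauer and Rapp~\cite{FR18} formalized
layer systems in Isabelle/HOL, with applications to modularity, persistence, and currying. The
layered rewrite systems of Liu, Jouannaud, and Ogawa~\cite{LJO15} are a different notion, based on
the nesting of redexes.

Ohlebusch~\cite{O94} obtains modularity for constructor-sharing systems when collapsing reduction is
normalizing. Example~\ref{ex-bad} shows that a normalization hypothesis cannot take the place of
mismatch-finiteness. Aoto, Toyama, and Uchida~\cite{ATU14} use many-sorted persistence to control
the instances of non-linear variables. Theorem~\ref{thm-order} uses the sorts of such variables for
another purpose, namely to establish persistence itself.

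\subsection{Proof Techniques}

The proofs in~\cite{FMZO15} build on van Oostrom's proof of modularity~\cite{vO08}. They use
induction on the rank and measure how far copies of an alien have drifted apart. Shared steps rewrite
all alien copies of a term alike, as in term graph rewriting~\cite{P99}, so that only copies which
have fused need attention. Representing equivalent aliens by a single object is also the idea of the
proof by Jouannaud and Toyama~\cite{JT08}, who use ordered completion. Here that role is played by
the separated state of Section~\ref{sec-proof}. Confluence arguments based on relative termination,
like Lemma~\ref{lem-ars}, appear in~\cite{HM11} and in the bounded duplicating case of~\cite{FMZO15}.

\section{Conclusion}
\label{sec-conclusion}

A weakly layered TRS that is confluent on rank one can fail to be confluent only if some rewrite
sequence has infinitely many mismatches. This statement contains the three confluence theorems for
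layer systems and extends to variable-restricted ones. It also yields an exact description of the
profiles for which confluence is persistent under ordered sorts. By Theorem~\ref{thm-limits},
effective criteria for individual systems must remain approximations. Finer approximations of
mismatch-finiteness than profiles, for instance by tree automata, would be a natural next step.

\end{document}
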